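\documentclass[11pt,reqno]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title[Stable-like processes with divergence-free drifts]{Optimal conditions for the homogenization of stable-like processes with divergence-free drifts}
\author{Claude}
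\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove almost sure homogenization of $\alpha$-stable-like operators with divergence-free drifts in ergodic environments, with no stream function and with optimal moment exponents for the drift and the jump weight. For square integrable weights we also prove the quenched invariance principle from the origin. For Gaussian drifts our condition is necessary and sufficient.
\end{abstract}
\maketitle

\section{Introduction and results}

\subsection{Background}

A Brownian particle in a stationary incompressible flow homogenizes when the flow has a stationary stream matrix with enough moments; see Osada \cite{O}, Oelschl\"ager \cite{Oe}, Fannjiang and Komorowski \cite{FK} and the monograph \cite{KLO}. Without a stream matrix the scaling itself can change, as in the superdiffusive limit theorem of Armstrong, Bou-Rabee and Kuusi \cite{ABK}.

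For symmetric jump kernels $\mu(x)\mu(y)|x-y|^{-d-\alpha}$, Kassmann, Piatnitski and Zhizhina \cite{KPZ} proved convergence of resolvents when $\mu$ is bounded above and below. Chen, Chen, Kumagai and Wang \cite{CCKW} needed only $\mu\in L^2$ and $\mu^{-1}\in L^1$. They singled out convergence of the process from a fixed starting point as a difficult further problem for such kernels. Quenched invariance principles with stable limits are known for independent conductances \cite{CKW}, and for operators in non-divergence form with a suitable invariant measure \cite{KKM}.

The closest work to ours is that of Chen and Yin \cite{CY}, who added a divergence-free drift $b$. They assumed that $\mu\in L^2$ is bounded below and that $b=\dv H$ for a stationary stream matrix with $H,\nabla H\in L^2$, together with a continuity condition. They showed that the resolvents converge in $L^2_{loc}$ and that the drift disappears in the limit. Chen, Wang and Yin \cite{CWY} then treated L\'evy measures with finite second moment, again with a stream matrix; there the limit is Brownian. In the physics literature, a renormalization group calculation of Fogedby \cite{Fo} predicts that a Gaussian force with correlations $|x|^{-\beta}$ is irrelevant when $\beta>2\alpha-2$. A square integrable stream matrix corresponds to $\beta>2$.

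\emph{Our aim is to find the optimal moment and decay conditions under which the result of \cite{CY} holds, and to pass from resolvents to the process started at the origin.}

Several ideas below are borrowed. We use test functions that vary only across well chosen hyperplanes, which adapts the choice of good spheres by Bella and Sch\"affner \cite{BS} for local equations. The splitting of the symmetric form near and away from the diagonal follows \cite{CCKW,CY}. The estimates for the process rest on Nash's heat kernel bound \cite{N} and on the forward--backward martingales of Lyons and Zheng \cite{LZ}.

\subsection{Framework}

Let $\alpha\in(0,2)$ and $d\ge2$ (on the line a divergence-free drift is constant). Let $\{\tau_x\}_{x\in\R^d}$ be a jointly measurable, measure preserving, ergodic action on $(\Omega,\mathcal F,\Pp)$. We identify a random variable $F$ with the stationary field $F(x)=F(\tau_x\w)$, on which the heat semigroup $e^{t\Delta}$ acts by convolution. We write $B_L$ for the open ball of radius $L$ about $0$, and $H^s=W^{s,2}$. Put
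\[
q_*=\frac{2(d-1)}{d+1-\alpha}<2,\qquad\text{and, for }\alpha>1,\qquad
p_*=\min\{\alpha,q_*\}=\begin{cases}2/(3-\alpha),&d=2,\\ \alpha,&d\ge3.\end{cases}
\]
Let $q=\max\{q_*,1\}$, except in the single case $(d,\alpha)=(2,1)$, where $q_*=1$ and $q$ may be any number in $(1,2)$.

\begin{assumption}\label{A}
$\mu\ge\theta_0$ for a constant $\theta_0>0$, and $\Ee\mu^q<\infty$. With $J(x,y)=\mu(x)\mu(y)|x-y|^{-d-\alpha}$, the function $x\mapsto\int(1\wedge|x-y|^2)J(x,y)\,dy$ is a.s. locally integrable.
\end{assumption}

The last condition, also made in \cite{CY}, only serves to give test functions finite energy. It is automatic if $\mu$ is locally bounded or $\Ee\mu^2<\infty$.

\begin{assumption}\label{B}
$b\in L^1(\Pp;\R^d)$, and a.s. $\dv b=0$ in the sense of distributions. If $\alpha>1$, then also, with $p=p_*$,
\begin{equation}\label{Lin}
\Ee|b|^p<\infty\qquad\text{and}\qquad
\int_1^\infty\Ee\Big(r^{\alpha-1}|e^{r^2\Delta}b|-\eta\Big)_+^p\,\frac{dr}{r}<\infty\quad\text{for every }\eta>0.
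\end{equation}
\end{assumption}

Since $(y-2\eta)_+^{p_1}\le\eta^{p_1-p_2}(y-\eta)_+^{p_2}$ for $p_1<p_2$, condition \eqref{Lin} weakens as $p$ decreases. For $\e\in(0,1)$ set $b^\e=\e^{1-\alpha}b(\cdot/\e)$ and
\[
J^\e(x,y)=\frac{\mu(x/\e)\mu(y/\e)}{|x-y|^{d+\alpha}},\qquad
\EE^\e(u,g)=\frac12\iint(u(x)-u(y))(g(x)-g(y))J^\e(x,y)\,dx\,dy .
\]
Let $\lambda>0$ and $f\in L^2\cap L^\infty(\R^d)$. We call $u\in L^2\cap L^\infty$ an \emph{admissible solution} if
\begin{gather}
\EE^\e(u,g)+\int u\,b^\e\cdot\nabla g+\lambda\int ug=\int fg\qquad\text{for all }g\in C_c^\infty(\R^d),\label{weak}\\
\lambda\|u\|_\infty\le\|f\|_\infty,\qquad \EE^\e(u,u)+\lambda\|u\|_2^2\le\int fu.\label{adm}
\end{gather}
By mollification, \eqref{weak} extends to compactly supported Lipschitz $g$. Let $\bar b=\Ee b$ if $\alpha=1$ and $\bar b=0$ otherwise, and put
\[
\bar\LL g(x)=(\Ee\mu)^2\,{\rm p.v.}\!\int\frac{g(x+z)-g(x)}{|z|^{d+\alpha}}\,dz+\bar b\cdot\nabla g(x).
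\]
We write $\bar\EE$ and $\EE_*$ for the form $\EE^\e$ with $\mu$ replaced by the constants $\Ee\mu$ and $\theta_0$, respectively.

\begin{theorem}\label{T1}
Under Assumptions \ref{A} and \ref{B}, the following holds for a.e. $\w$, all $\lambda>0$ and all $f\in L^2\cap L^\infty$. Admissible solutions $u^\e$ exist, and for every choice of them
\[
\lim_{\e\to0}\|u^\e-\bar u\|_{L^2(\R^d)}=0,\qquad\lim_{\e\to0}\EE^\e(u^\e,u^\e)=\bar\EE(\bar u,\bar u),\qquad\text{where }\bar u=(\lambda-\bar\LL)^{-1}f.
\]
\end{theorem}

Since the coefficients are only measurable, we construct the process with jump kernel $J$ and drift $b$ as a limit point of regularized processes (Proposition \ref{P2}). We call every such limit an \emph{admissible process}. If $\mu$ is constant and $b$ is locally Lipschitz, it is the unique solution of $dX_t=b(X_t)dt+dZ_t$, with $Z$ an isotropic stable process.

\begin{theorem}\label{T2}
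Suppose in addition that $\Ee\mu^2<\infty$. Let $X$ be any admissible process, with $X_0=0$ and quenched law $P^\w$. For a.e. $\w$, the law of $X^\e=(\e X_{\e^{-\alpha}t})_{t\ge0}$ under $P^\w$ converges weakly, in the Skorokhod $J_1$ topology, to that of the L\'evy process generated by $\bar\LL$.
\end{theorem}

For $b\in L^2(\Pp)$ define the spectral measure $\sigma$ by $\Ee[b(0)\cdot b(x)]=\int e^{i\xi\cdot x}\sigma(d\xi)$. The next theorem shows that neither the decay condition nor the two exponents can be improved.

\begin{theorem}\label{T3}
\begin{itemize}
\item[(i)] Let $\alpha>1$, $\mu\ge\theta_0$ and $\Ee\mu^2<\infty$, and let $b$ be a centred Gaussian divergence-free field. Then Assumption \ref{B}, the conclusion of Theorem \ref{T1} and the conclusion of Theorem \ref{T2} are each equivalent to
\begin{equation}\label{Gauss}
\sum_{n\ge1}\exp(-\eta/s_n^2)<\infty\quad\text{for every }\eta>0,\qquad\text{where }s_n^2=4^{(\alpha-1)n}\sigma(|\xi|\le2^{-n}).
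\end{equation}
\item[(ii)] Let $\alpha>1$ and $\mu\equiv1$. There is a smooth divergence-free drift that satisfies \eqref{Lin} for all $p\in[1,p_*)$, and for which the conclusions of both theorems fail.
\item[(iii)] Let $1\le q_0<q_*$ and $b=0$. There is a locally bounded weight $\mu\ge1$ with $\Ee\mu^{q_0}<\infty$ for which the conclusion of Theorem \ref{T1} fails.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem}
(1) If $b=\dv H$ with $b,H\in L^p(\Pp)$, then $\|e^{r^2\Delta}b\|_{L^p(\Pp)}\le C/r$ and \eqref{Lin} holds. The solutions constructed in \cite{CY}, where the sign of $b$ is opposite to ours, are admissible: test their regularized equation with $u$ and with $(\pm u-\|f\|_\infty/\lambda)_+$, and pass to the limit. So Theorem \ref{T1} contains the main theorem of \cite{CY} for $d\ge2$.

(2) If $\alpha>1$ and $b\in L^2(\Pp)$, then $\int|\xi|^{2-2\alpha}\sigma(d\xi)<\infty$ implies \eqref{Lin}, whereas a stream matrix in $L^2$ requires $\int|\xi|^{-2}\sigma(d\xi)<\infty$. Criterion \eqref{Gauss} confirms the exponent predicted in \cite{Fo} for incompressible fields, and it decides the borderline. For example, if $\sigma(B_r)\asymp r^{2\alpha-2}(\log\log\frac1r)^{-a}$ as $r\to0$, then \eqref{Gauss} holds exactly when $a>1$.

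(3) We keep the lower bound on $\mu$ from \cite{CY}. We do not decide whether Theorem \ref{T2} holds with only $\Ee\mu^q<\infty$, or whether $q=1$ suffices when $(d,\alpha)=(2,1)$. Uniqueness of admissible solutions or processes is neither claimed nor needed.
\end{remark}

We use the ergodic theorem in the following form. Let $\varpi(x)=(1+|x|)^{-d-\alpha}$. For $F\in L^1(\Pp)$, almost surely
\begin{equation}\label{erg}
F(\cdot/\e)\varpi\rightharpoonup(\Ee F)\varpi\quad\text{weakly in }L^1(\R^d).
\end{equation}
The local statement is \cite[Theorem 7.2]{JKO}, and the tails are controlled by summing over dyadic annuli. By uniform integrability, the tensor squares in \eqref{erg} converge weakly in $L^1(\R^{2d})$. For the same reason, both convergences may be tested against uniformly bounded functions that converge locally in measure.

\section{Existence of solutions and of the process}

Since $\dv b=0$, we have
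\begin{equation}\label{stream}
b_j-e^{t\Delta}b_j=\sum_{l\ne j}\partial_lH^t_{jl},\qquad H^t_{jl}=\int_0^te^{s\Delta}(\partial_jb_l-\partial_lb_j)\,ds.
\end{equation}
The antisymmetric matrix $H^t$ is the convolution of $b$ with a kernel of $L^1$ norm at most $C\sqrt t$. Also $e^{t\Delta}b\to\Ee b$ in $L^1(\Pp)$ as $t\to\infty$. By truncating and mollifying $H^t$ we obtain stationary divergence-free fields $a_k$, each bounded together with its derivatives, such that $a_k\to b$ in $L^1(\Pp)$ and a.s. in $L^1_{loc}$. Fix any such sequence. For $k\ge\theta_0^2$ let
\[
|x-y|^{d+\alpha}J_k(x,y)=\begin{cases}\theta_0^2,&|x-y|\le1/k,\\ \min\{\mu(x)\mu(y),k\},&|x-y|>1/k.\end{cases}
\]
Then $J_k\uparrow J$.

The Markov process with kernel $J_k$ and drift $a_k$ solves a stochastic differential equation with smooth drift and additive stable noise, with extra jumps inserted at a bounded rate. It preserves Lebesgue measure, and its dual has kernel $J_k$ and drift $-a_k$. On the domain of its $L^2$ generator $\LL_k$, the quantity $-\langle\LL_ku,u\rangle$ is the symmetric energy with kernel $J_k$, which is at least $\EE_*(u,u)$. Nash's argument \cite{N}, applied to the semigroup and its dual, bounds the transition density by $Ct^{-d/\alpha}$, with $C$ independent of $k$ and $\w$. This holds for almost every starting point, and hence, by stationarity, for the starting point $0$ and a.e. $\w$.

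\begin{proposition}\label{P1}
Let $\LL_k^\e$ be the generator of the rescaled regularized process, and let $u_k=(\lambda-\LL_k^\e)^{-1}f$. Every weak $L^2$ limit point, as $n\to\infty$, of convex combinations of $\{u_k\}_{k\ge n}$ is an admissible solution. In particular, admissible solutions exist.
\end{proposition}

\begin{proof}
Each $u_k$ satisfies \eqref{weak} and \eqref{adm} with coefficients $J^\e_k$ and $a_k^\e$. If $u$ is the limit, the corresponding convex combinations of $(u_k(x)-u_k(y))(J_k^\e)^{1/2}$ are bounded in $L^2(\R^{2d})$ and converge weakly to $(u(x)-u(y))(J^\e)^{1/2}$. For $g\in C_c^\infty$, the functions $(g(x)-g(y))(J_k^\e)^{1/2}$ converge strongly in $L^2$, and $a_k^\e\cdot\nabla g$ converges in $L^1$. This gives \eqref{weak}. The bounds \eqref{adm} follow by convexity and lower semicontinuity.
\end{proof}

For the rest of this section let $\Ee\mu^2<\infty$. We may take $\Omega$ to be the space $L^2_{loc}\times L^1_{loc}$ of realizations of $(\mu,b)$, which is Polish and on which translations act continuously. Let $\bP_k=\Pp(d\w)P_k^\w$ be the joint law of the environment and of the $k$-th regularized process started at $0$. Write $\w_t=\tau_{X_t}\w$ and $\Delta X_t=X_t-X_{t-}$. For antisymmetric $\Phi(x,y)$ and Lipschitz $g$ put
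\begin{gather*}
V_\Phi(x)=\int\Phi(x,y)J(x,y)\,dy,\qquad\Gamma_\Phi(x)=\int\Phi(x,y)^2J(x,y)\,dy,\\
R^\rho_t(g)=g(X_t)-g(X_0)-\int_0^t(b\cdot\nabla g)(X_s)\,ds-\sum_{s\le t}\big(g(X_s)-g(X_{s-})\big)\1_{\{|\Delta X_s|>\rho\}}.
\end{gather*}

\begin{proposition}\label{P2}
The sequence $\bP_k$ is tight. Every limit point $\bP=\Pp(d\w)P^\w$, called an admissible process, has the following properties, where {\rm(b)--(d)} hold for a.e. $\w$.
\begin{itemize}
\item[(a)] Under $\bP$ the process $(\w_t)$ is stationary with marginal $\Pp$. If $\Phi$ is stationary and $\Ee\int(|\Phi|+\Phi^2)(0,y)J(0,y)dy<\infty$, then
\[
\mathbf E\sup_{t\le T}\Big|\int_0^tV_\Phi(X_u)du\Big|^2\le CT\,\Ee\Gamma_\Phi .
\]
\item[(b)] Under $P^\w$ the jump measure of $X$ has compensator $J(X_{t-},X_{t-}+z)\,dz\,dt$. For compactly supported Lipschitz $g$ and $0<s<T$, we have $\sup_{s\le t\le T}|R_t^\rho(g)-R_s^\rho(g)|\to0$ in probability as $\rho\to0$.
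\item[(c)] If $\iint(|\Phi|+\Phi^2)J<\infty$, $s>0$ and $\Lambda\ge1$, then
\[
P^\w\Big(\sup_{s\le t\le2s}\Big|\int_s^tV_\Phi(X_u)du\Big|>2\Lambda+\int_s^{2s}\Gamma_\Phi(X_u)du\Big)\le Cs^{1-d/\alpha}\|\Gamma_\Phi\|_1\,e^{-\Lambda}.
\]
\item[(d)] If $V\in L^1(\R^d)$ and $\int V\varphi^2\le\EE_*(\varphi,\varphi)+\lambda\|\varphi\|_2^2$ for all $\varphi\in C_c^\infty$, then for $0<s<t$
\[
E^\w\Big[\exp\Big(\int_s^tV(X_u)du\Big);\,X_t\in B_L\Big]\le C(L^ds^{-d/\alpha})^{1/2}e^{\lambda(t-s)}.
\]
\end{itemize}
\end{proposition}

By scaling, (b)--(d) hold for $X^\e$, $J^\e$ and $b^\e$ with the same constants. If $\mu$ is constant, (b) says that the jumps form a Poisson random measure and that $X_t-\int_0^tb(X_s)ds$ is the associated stable process.

\begin{proof}
{\bf Step 1.} We first treat the regularized process, with $V_\Phi$, $\Gamma_\Phi$ and $R^\rho$ defined from $J_k$ and $a_k$. Let $\bQ$ be its law when the initial measure is Lebesgue measure. The density bound and the Markov property give
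\begin{equation}\label{dom}
P_k^\w(X_{s+\cdot}\in\cdot\,)\le Cs^{-d/\alpha}\,\bQ .
\end{equation}
Time reversal on $[0,T]$ maps $\bQ$ to the corresponding measure for the dual process, which has the same jump kernel. For antisymmetric $\Psi$ let
\[
A_t^\pm=\sum_{u\le t}\Psi(X_{u-},X_u)\pm\int_0^tV_\Phi(X_u)du .
\]
On the reversed path $A^+$ becomes $\hat A^+_t=A^-_{(T-t)-}-A_T^-$. Hence $\sup|A^-|\le2\sup|\hat A^+|$ on $[0,T]$.

If $\Psi=-\Phi$, then $A^+$ is a martingale with bracket $\int_0^t\Gamma_\Phi(X_u)du$. Doob's inequality in both time directions gives
\begin{equation}\label{LZ}
\bQ\Big[\sup_{t\le T}\Big|\int_0^tV_\Phi(X_u)du\Big|^2+\sup_{t\le T}\Big|\sum_{u\le t}\Phi(X_{u-},X_u)\Big|^2\Big]\le CT\|\Gamma_\Phi\|_1 .
\end{equation}
Duality and the translation invariance of $\Pp$ show that $(\w_t)$ is stationary under $\bP_k$, and that the reversed path, seen from $X_T$, has the annealed law of the dual process. So for stationary $\Phi$, \eqref{LZ} holds with $\bP_k$ and $\Ee\Gamma_\Phi$ in place of $\bQ$ and $\|\Gamma_\Phi\|_1$. This is (a).

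For smooth $g$, It\^o's formula shows that $R^\rho(g)$ is the limit as $\rho'\to0$ of the jump sums of $\Phi=(g(y)-g(x))\1_{\{\rho'<|x-y|\le\rho\}}$. Therefore
\begin{gather}
\mathbf E_k\sup_{t\le T}|R^\rho_t(x_j)|^2\le CT\rho^{2-\alpha}\,\Ee\mu^2,\label{Rann}\\
E_k^\w\sup_{s\le t\le T}|R^\rho_t(g)-R^\rho_s(g)|^2\le CTs^{-d/\alpha}\iint_{|x-y|\le\rho}(g(x)-g(y))^2J(x,y)\,dx\,dy,\qquad g\in C_c^\infty.\label{Rq}
\end{gather}

For (c), take $T=s$ and $\Psi=-\operatorname{arsinh}\Phi$, so that $e^{\pm\Psi}=\sqrt{1+\Phi^2}\mp\Phi$. Let
\[
G_t=\int_0^t\!\!\int\big(\sqrt{1+\Phi^2}-1\big)(X_u,y)J_k(X_u,y)\,dy\,du\le\frac12\int_0^t\Gamma_\Phi(X_u)du.
\]
For a.e. starting point $x$, both $\exp(A^+-G)$ and $\exp(-A^+-G)$ are positive local martingales. So for every stopping time $S\le s$,
\[
E_x\big[e^{-G_S}(\cosh A^+_S-1)\big]\le1-E_xe^{-G_S}\le E_xG_s .
\]
Stop when $|A^+|$ first exceeds $\Lambda+G$, and integrate in $x$. This gives
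\[
\bQ\Big(\sup_{t\le s}|A_t^+|>\Lambda+G_s\Big)\le Cs\|\Gamma_\Phi\|_1e^{-\Lambda}.
\]
The same bound holds for $\hat A^+$. Since $2\int_0^tV_\Phi(X_u)du=A_t^+-A_t^-$, (c) follows from \eqref{dom}.

If $V$ in (d) is bounded and continuous, then $\|e^{t(\LL_k+V)}\|_{2\to2}\le e^{\lambda t}$. The density of $X_s$ has $L^2$ norm at most $Cs^{-d/(2\alpha)}$, so the Feynman--Kac formula gives (d) for such $V$.

{\bf Step 2.} Write $X$ as the sum of the drift integral, the jumps longer than $\rho$, and a remainder. The variables $a_k(\w_s)$ are uniformly integrable, so the first part is $C$-tight. The rate of jumps longer than $r$ is at most $\int_{|z|>r}J(0,z)dz$ evaluated at $\w_s$, which has mean at most $Cr^{-\alpha}$. So the second part is tight by Aldous's criterion. By \eqref{Rann} the remainder is small, uniformly in $k$, when $\rho$ is small. Thus $\bP_k$ is tight.

{\bf Step 3.} Let $\bP_k\to\bP$ along a subsequence. Stationarity passes to the limit. For $F\in L^1(\Pp)$, the functional $\int_0^\cdot F(\w_s)ds$ is approximated in mean, uniformly in $k$, by the same functional with $F$ bounded and continuous. Since $J_k\uparrow J$, (a) follows.

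Let $\psi$ be bounded, continuous and zero near the origin. The compensated sums of $\psi(\Delta X_s)$ are martingales that are uniformly integrable in $k$. Indeed, split them according to whether the dominating rate of Step 2 exceeds a large constant: one part is bounded in $L^2$ and the other is small in $L^1$. So their limits are martingales, and this identifies the compensator. In particular $X$ has no fixed discontinuities, and a.s. no jump of a prescribed length.

For bounded continuous $F$ on path space, $P_k^\w(F)\rightharpoonup P^\w(F)$ weakly in $L^2(\Pp)$. Apply Mazur's lemma to a countable convergence determining family, and extract a subsequence. We obtain that
\begin{equation}\label{Mazur}
\text{deterministic convex combinations of $\{P_k^\w\}_{k\ge n}$ converge weakly to $P^\w$, for a.e. $\w$.}
\end{equation}
Fix such an $\w$. The density bound passes to the limit. On a time interval $[s,T]$ with $s>0$, it lets us replace any integrand in $L^1(\R^d)$ by a bounded continuous one, with a small mean error that is uniform in $k$. Hence (c) and \eqref{Rq} pass to the limit, as does (d) for bounded continuous $V$. Mollification preserves the hypothesis of (d), so Fatou's lemma gives (d) in general. It likewise extends \eqref{Rq} to compactly supported Lipschitz $g$, which completes (b).
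\end{proof}

\section{Proof of Theorem \ref{T1}}

For $\alpha>1$ and $n\ge0$ let $t_n=4^n-1$, $b^{(n)}=e^{t_n\Delta}b$ and $Y_n=2^{(\alpha-1)n}|b^{(n)}|$. Jensen's inequality, applied for $r\in[2^{n-2},2^{n-1}]$, turns \eqref{Lin} into
\begin{equation}\label{Lind}
\sum_{n\ge0}\Ee(Y_n-\eta)_+^{p_*}<\infty\qquad\text{for every }\eta>0.
\end{equation}
Fix an integer $L\ge1$, and let $Q=[-L,L]^d$ and $Q'=[-L,L]^{d-1}$. Constants may depend on $L$. When a direction $j$ is fixed we write $x=(s,y)$, with $s=x_j$ and $y\in\R^{d-1}$. For functions of $y$ put $\|v\|_*=\|v\|_\infty+\|v\|_{H^{\alpha/2}(\R^{d-1})}$.

The first lemma says that the flux of $b^\e$ through most hyperplanes is small.

\begin{lemma}\label{flux}
Let $\alpha>1$ and
\[
D^j_\e(s)=\sup\Big\{\Big|\int b_j^\e(s,y)v(y)\,dy\Big|:\ \operatorname{supp}v\subset Q',\ \|v\|_*\le1\Big\}.
\]
Then $\int_{-L}^LD^j_\e(s)\,ds\to0$ almost surely.
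\end{lemma}

\begin{proof}
Write $p=p_*$ and $p'=p/(p-1)>2$.

{\bf Step 1.} Let $\Delta'$ be the Laplacian in $y$, $\beta_n=e^{t_n\Delta'}b_j$ and $Y_n'=2^{(\alpha-1)n}|\beta_n|$. We claim that \eqref{Lind} holds for $Y_n'$. Write
\[
\beta_n=e^{t_n\Delta'}b_j^{(n)}+\sum_{k<n}e^{t_n\Delta'}\big(b_j^{(k)}-b_j^{(k+1)}\big).
\]
Apply \eqref{stream} to $b^{(k)}$ with $t=3\cdot4^k$. Only derivatives in $y$ fall on $H^t$. Hence the $k$-th term is the convolution of $b^{(k)}$ with a kernel of mass at most $C2^{k-n}$. Thus, for some probability measures $\nu_{n,k}$ on $\R^d$,
\[
Y_n'\le C\sum_{k\le n}2^{-(2-\alpha)(n-k)}\,\nu_{n,k}*Y_k .
\]
The same inequality then holds with $(Y'_n-C'\eta)_+$ and $(Y_k-\eta)_+$ in place of $Y_n'$ and $Y_k$. Stationarity and Young's inequality in $\ell^p$ prove the claim.

{\bf Step 2.} Let $\rho_n=\e2^n$, and choose $N$ with $\rho_N\in(1/2,1]$. For $v$ as in the statement put $h_n=v-e^{3\rho_n^2\Delta'}v$ for $n<N$, and $h_N=v$. Telescoping gives
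\begin{equation}\label{tele}
\Big|\int b_j^\e(s,y)v(y)\,dy\Big|\le\sum_{n\le N}\rho_n^{1-\alpha}\int Y'_n(s/\e,y/\e)|h_n(y)|\,dy .
\end{equation}
By the support condition, $\|v(\cdot+z)-v\|_1\le C\|v(\cdot+z)-v\|_2\le C|z|^{\alpha/2}$. This and Plancherel's identity give
\[
\|h_n\|_1\le C\rho_n^{\alpha/2},\qquad\sum_{n\le N}\rho_n^{-\alpha}\|h_n\|_2^2\le C .
\]
We also have the pointwise bound
\[
|\rho_n^{1-\alpha}h_n|^{p'}\le C\rho_n^{-\alpha}h_n^2 .
\]
For $d\ge3$ this holds because $(\alpha-1)p'=\alpha$ and $|h_n|\le2$. For $d=2$ it holds because $p'=2/(\alpha-1)$, while the embedding $H^{\alpha/2}(\R)\subset C^{(\alpha-1)/2}$ gives $|h_n|\le C\rho_n^{(\alpha-1)/2}$. Outside $2Q'$ the Gaussian tail gives $|h_n(y)|\le C\rho_ne^{-2|y|}$. Altogether,
\[
\sum_{n\le N}\int\big|\rho_n^{1-\alpha}h_n(y)e^{|y|}\big|^{p'}dy\le C .
\]

Fix a rational $\eta>0$. By Step 1 there are constants $\eta_n$, equal to $\eta$ for all large $n$, such that $G=\sum_n(Y_n'-\eta_n)_+^p$ satisfies $\Ee G\le\eta^p$. Insert $Y_n'\le\eta_n+(Y_n'-\eta_n)_+$ in \eqref{tele} and use H\"older's inequality:
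\[
D_\e^j(s)\le C\sum_{n\le N}\eta_n\rho_n^{1-\alpha/2}+C\Big(\int G(s/\e,y/\e)e^{-p|y|}dy\Big)^{1/p}.
\]
By \eqref{erg}, $\limsup_{\e\to0}\int_{-L}^LD_\e^j\le C\eta$. Let $\eta\to0$.
\end{proof}

\begin{lemma}\label{test}
For a.e. $\w$ and every $g\in C_c^\infty$ there are a cube $Q=[-L,L]^d$ and functions $g_\e$ supported in $Q$ with the following properties.
\begin{itemize}
\item[(i)] The $g_\e$ are uniformly Lipschitz, $g_\e\to g$ uniformly, and $\nabla g_\e\to\nabla g$ in measure.
\item[(ii)] $\displaystyle\lim_{\delta\to0}\limsup_{\e\to0}\iint_{|x-x'|\le\delta}(g_\e(x)-g_\e(x'))^2J^\e(x,x')\,dx\,dx'=0$.
\item[(iii)] If $\alpha>1$, there are $\eta_\e\to0$ such that, for all $v\in H^{\alpha/2}\cap L^\infty$,
\[
\Big|\int v\,b^\e\cdot\nabla g_\e\Big|\le C\eta_\e\sum_{j=1}^d\int_{-L}^L\big\|v|_{\{x_j=s\}}\big\|_*\,ds .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Choose an integer $L$ with $\operatorname{supp}g\subset[-L+2,L-2]^d$.

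{\bf Step 1.} Let $I_\e(\delta)$ be the integral of $|x-x'|^2J^\e$ over $\{x,x'\in Q:|x-x'|>\delta\}$. By \eqref{erg}, $I_\e(\delta)$ has a limit $I(\delta)$ for each $\delta>0$, and $I(0+)<\infty$. Choose $\delta_\e\to0$ so slowly that $I_\e(\delta_\e)\to I(0+)$. Then
\begin{equation}\label{middle}
\lim_{\delta\to0}\limsup_{\e\to0}\big(I_\e(\delta_\e)-I_\e(\delta)\big)=0 .
\end{equation}
The shorter jumps across $\{x_j=s\}$ are measured by
\[
w_\e^j(s)=\iint_{Q\times Q}\1_{\{x_j<s<x_j',\ |x-x'|\le\delta_\e\}}\,|x-x'|\,J^\e(x,x')\,dx\,dx' .
\]
We claim that $w^j_\e\to0$ in measure on $[-L,L]$. Let $M_\rho(s,y)$ be the mean of $\1_Q\,\mu(\cdot/\e)$ over the segment $[s-\rho,s+\rho]\times\{y\}$. Summing over $\rho=2^{-i}\delta_\e$, $i\ge0$, we get
\begin{equation}\label{w}
w_\e^j(s)\le C\sum_\rho\rho^{3-d-\alpha}\iint_{|y-y'|\le\rho}M_\rho(s,y)M_\rho(s,y')\,dy\,dy' .
\end{equation}

If $q=1$, then $d+\alpha<3$, and \eqref{w} is at most $C\delta_\e^{3-d-\alpha}\big(\sup_\rho\int M_\rho(s,y)dy\big)^2$. The claim follows from the weak $(1,1)$ maximal inequality on $\R$ and \eqref{erg}.

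If $q>1$, let $\mu^\#=\sup_{r>0}\frac1{2r}\int_{-r}^r\mu(te_j)dt$. It belongs to $L^q(\Pp)$ by the maximal ergodic theorem. Put $T=\delta_\e^{-(2-\alpha)/4}$ and $F_s(y)=\1_{Q'}(y)(\mu^\#(s/\e,y/\e)-T)_+$. Then $M_\rho(s,\cdot)\le T\1_{Q'}+F_s$. Since $T\to\infty$, \eqref{erg} gives $\int_{-L}^L\|F_s\|_q^q\,ds\to0$.

Let $\ell=2(d-1)(1-1/q)\in(0,d-1)$. The inequality $q\ge q_*$ says precisely that $\ell\ge d+\alpha-3$. So the kernel $\sum_\rho\rho^{3-d-\alpha}\1_{\{|y|\le\rho\}}$ is at most $C|y|^{-\ell}$. Its integral is at most $C\delta_\e^{2-\alpha}$. The Hardy--Littlewood--Sobolev inequality on $\R^{d-1}$ now gives
\[
w_\e^j(s)\le C\delta_\e^{2-\alpha}\,T\,(T+\|F_s\|_1)+C\|F_s\|_q^2 ,
\]
and the claim follows.

{\bf Step 2.} Set $D_\e^j=0$ if $\alpha\le1$. By Step 1 and Lemma \ref{flux} there are $\eta_\e\to0$ such that the measures of the sets
\[
N^j_\e=\{s\in[-L,L]:w_\e^j(s)+D_\e^j(s)>\eta_\e\}
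\]
tend to $0$. Define
\[
\phi_j(s)=\int_0^s\1_{\{t\notin N_\e^j\}}dt,\qquad\phi(x)=(\phi_1(x_1),\dots,\phi_d(x_d)),\qquad g_\e=g\circ\phi .
\]
Then (i) holds, and $g_\e$ is supported in $[-L+1,L-1]^d$ for small $\e$.

For $x_j<x_j'$ we have $(\phi_j(x_j')-\phi_j(x_j))^2\le|x-x'|\int_{x_j}^{x_j'}\phi_j'$. So the region $|x-x'|\le\delta_\e$ contributes at most $C\sum_j\int_{-L}^L\phi_j'w_\e^j\le C\eta_\e$ to the integral in (ii). The rest is controlled by \eqref{middle}.

Finally, $\partial_jg_\e=\phi_j'(x_j)\,(\partial_jg)\circ\phi$. The first factor vanishes unless $D^j_\e(x_j)\le\eta_\e$. The second is supported in $Q$ and uniformly Lipschitz, so multiplication by it is uniformly bounded for $\|\cdot\|_*$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Existence is Proposition \ref{P1}.

{\bf Step 1.} Suppose that $\|v^\e\|_2$, $\|v^\e\|_\infty$ and $\EE^\e(v^\e,v^\e)$ are bounded, and that $v^\e\to v$ in $L^2_{loc}$ along a sequence $\e\to0$. If $g_\e$ satisfies (i) and (ii) of Lemma \ref{test}, then
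\begin{equation}\label{sym}
\EE^\e(v^\e,g_\e)\to\bar\EE(v,g).
\end{equation}
Indeed, $v\in H^{\alpha/2}$ because $\EE^\e\ge\EE_*$. By (ii) and the Cauchy--Schwarz inequality, the region $|x-x'|\le\delta$ is negligible on both sides as $\delta\to0$. On its complement, $(v^\e(x)-v^\e(x'))(g_\e(x)-g_\e(x'))|x-x'|^{-d-\alpha}$ is bounded by $C_\delta\varpi(x)\varpi(x')$ and converges locally in measure. So \eqref{erg} applies there.

{\bf Step 2.} By \eqref{adm}, $u^\e$ is bounded in $H^{\alpha/2}\cap L^\infty$, and hence precompact in $L^2_{loc}$. Let $u$ be a limit point, and test \eqref{weak} with $g_\e$. If $\alpha\le1$, the drift term tends to $\int u\,\bar b\cdot\nabla g$, by \eqref{erg} and Lemma \ref{test}(i). If $\alpha>1$, it tends to $0$ by Lemma \ref{test}(iii), because $\int\|u^\e|_{\{x_j=s\}}\|^2_{H^{\alpha/2}}ds\le C\|u^\e\|^2_{H^{\alpha/2}}$. Together with \eqref{sym}, this shows that $(\lambda-\bar\LL)u=f$ weakly. Taking Fourier transforms gives $u=\bar u$. So $u^\e\to\bar u$ in $L^2_{loc}$ and weakly in $L^2$.

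{\bf Step 3.} Write $|v|_\e^2=\EE^\e(v,v)+\lambda\|v\|_2^2$, and define $|v|_0$ in the same way from $\bar\EE$. Note that $\int f\bar u=|\bar u|_0^2$. Expand the square, and use \eqref{adm} together with \eqref{sym} for $v^\e=u^\e$ and $v^\e=g_\e$. We get
\begin{equation}\label{strong}
\limsup_{\e\to0}|u^\e-g_\e|_\e^2\le|\bar u-g|_0^2,\qquad\lim_{\e\to0}|g_\e|_\e=|g|_0 .
\end{equation}
Letting $g\to\bar u$ in $H^{\alpha/2}$ proves both assertions.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $W=\mu\cdot\sup_{r>0}|B_r|^{-1}\int_{B_r}\mu(x)dx$. Then $W\ge\theta_0^2$, and $W\in L^1(\Pp)$ by the maximal ergodic theorem in $L^2$. Summing over dyadic annuli gives
\begin{equation}\label{W}
\int(|z|^2\wedge\delta^2)J^\e(x,x+z)\,dz\le C\delta^{2-\alpha}W(x/\e).
\end{equation}
Let $A_K=\{\int_0^tW(\w_s)ds\le Kt\text{ for all }t>0\}$. This event is unchanged by rescaling. The maximal ergodic theorem for $(\w_t)$ shows that $P^\w(A_K)\to1$ as $K\to\infty$, for a.e. $\w$. Below, (a)--(d) refer to Proposition \ref{P2}.

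\begin{proof}[Proof of Theorem \ref{T2}]
{\bf Step 1: time averages.} We claim that, for $F\in L^1(\Pp)$,
\begin{equation}\label{time}
\lim_{t\to\infty}\frac1t\int_0^tF(\w_s)ds=\Ee F\qquad\bP\text{-a.s.}
\end{equation}
The limit exists by Birkhoff's theorem, and it depends continuously on $F\in L^1$. Let $F$ be bounded, and let $k$ be the kernel of $e^{r\Delta}$. Then $F-e^{r\Delta}F=V_\Phi$ with $\Phi=(F(x)-F(y))k(x-y)/J(x,y)$, and $\Gamma_\Phi$ is bounded. By (a), the limit for $F-e^{r\Delta}F$ is $0$. Since $e^{r\Delta}F\to\Ee F$ in $L^1$ as $r\to\infty$, \eqref{time} follows.

{\bf Step 2: long jumps.} For dyadic $\delta\le1$ let $S_t^{\e,\delta}=\sum_{s\le t}\Delta X_s^\e\1_{\{|\Delta X^\e_s|>\delta\}}$. Its jump compensator up to time $t$, tested against a bounded function $\psi$, is
\[
\e^\alpha\int_0^{t\e^{-\alpha}}F_\e(\w_s)ds,\qquad F_\e=\mu(0)\int_{|z|>\delta}\frac{\psi(z)\mu(z/\e)}{|z|^{d+\alpha}}dz .
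\]
By \eqref{erg}, $F_\e\to F=\mu(0)(\Ee\mu)\int_{|z|>\delta}\psi(z)|z|^{-d-\alpha}dz$ almost surely, and $|F_\e|\le C_{\delta,\psi}W$. Apply \eqref{time} to $F$ and to $\sup_{\e<\e_0}|F_\e-F|$, and let $\e_0\to0$. The compensator then converges to $t\,\Ee F$, almost surely and locally uniformly in $t$.

We use this for a countable determining family of $\psi$ that includes the components of a truncation function and their products. For a.e. $\w$, the characteristics of $S^{\e,\delta}$ then converge $P^\w$-a.s. to those of the compound Poisson process with L\'evy measure $(\Ee\mu)^2|z|^{-d-\alpha}\1_{\{|z|>\delta\}}dz$. By \cite[Theorem VIII.2.17]{JS}, $S^{\e,\delta}$ converges in law to that process. As $\delta\to0$, these processes converge to the stable process. It therefore suffices to prove
\begin{equation}\label{goal}
\lim_{\delta\to0}\limsup_{\e\to0}P^\w\Big(\sup_{t\le1}|X_t^\e-\bar bt-S^{\e,\delta}_t|>\zeta\Big)=0\qquad\text{for all }\zeta\in(0,1).
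\end{equation}
Other time horizons follow by rescaling $\e$.

Let $T_L$ be the exit time of $X^\e$ from $B_L$. The process inside \eqref{goal} has jumps of size at most $1$. If it is bounded by $\zeta$ on $[0,1]\cap[0,T_L)$, and $\sup_{t\le1}|\bar bt+S_t^{\e,\delta}|\le L-3$, then $T_L>1$. So it is enough to prove \eqref{goal} with the supremum restricted to $t<T_L$, for each fixed $L$.

Fix $j$, and fix $g\in C_c^\infty$ equal to $x_j$ on $B_L$. If $d=2$ and $\alpha>1$, take $g_\e$ from Lemma \ref{test}. Otherwise take $g_\e=g$. From now on $R^\delta$ refers to $X^\e$. For $t<T_L$ and $t\le1$,
\begin{equation}\label{dec}
(X_t^\e-S_t^{\e,\delta})_j=R_t^\delta(g_\e)+\int_0^t(b^\e\cdot\nabla g_\e)(X_s^\e)\,ds+O\big((1+N)\|g_\e-g\|_\infty\big).
\end{equation}
Here $N$ is the number of jumps of $S^{\e,\delta}$ in $[0,1]$, which is tight for fixed $\delta$. So the last term is negligible.

{\bf Step 3: short jumps.} Suppose that $\Phi$ is antisymmetric, $\iint|\Phi|J^\e<\infty$ and $\Gamma_\Phi\le a^2W(\cdot/\e)\1_{B_M}$, where $V_\Phi$ and $\Gamma_\Phi$ are formed with $J^\e$. We claim that, for $\e<\e_0(\w,M)$ and $\Lambda\ge1$,
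\begin{equation}\label{key}
P^\w\Big(A_K\cap\Big\{\sup_{0<s<t\le1}\Big|\int_s^tV_\Phi(X_u^\e)du\Big|>Ca(K+\Lambda)\Big\}\Big)\le C_Me^{-\Lambda}.
\end{equation}
For $s=2^{-k}$, $k\ge1$, apply (c) to $\Phi/(a\sqrt s)$, with $\Lambda+(1+d/\alpha)k$ in place of $\Lambda$. By \eqref{erg}, the exceptional event has probability at most $C_Me^{-\Lambda-k}$. Outside it, and on $A_K$,
\[
\sup_{s\le t\le2s}\Big|\int_s^tV_\Phi(X_u^\e)du\Big|\le Ca2^{-k/2}(\Lambda+k+K).
\]
Summing over $k$ gives \eqref{key}.

For $\rho<\delta$ take $\Phi=(g_\e(y)-g_\e(x))\1_{\{\rho<|x-y|\le\delta\}}$. By \eqref{W}, we can use \eqref{key} with $a=C\delta^{1-\alpha/2}$. Moreover $R_t^\delta(g_\e)-R_t^\rho(g_\e)-\int_0^tV_\Phi(X^\e_u)du$ is a local martingale whose bracket at time $1$ is at most $a^2K$ on $A_K$. So the probability that $A_K$ occurs and this martingale exceeds $\zeta$ in modulus on $[0,1]$ is at most $a^2K/\zeta^2$.

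These bounds are uniform in $\rho$. Let $\rho\to0$ on $[s,1]$, using (b). Then let $s\to0$, using the right continuity of $R^\delta$. Since $K$ and $\Lambda$ are arbitrary, we obtain
\[
\lim_{\delta\to0}\limsup_{\e\to0}P^\w\Big(\sup_{t\le1}|R_t^\delta(g_\e)|>\zeta\Big)=0 .
\]
It remains to show that the integral in \eqref{dec} tends to $\bar b_jt$ in $P^\w$-probability, uniformly for $t<T_L$, $t\le1$. For $\alpha\le1$ this follows from \eqref{time}.

{\bf Step 4: the drift for $\alpha>1$ and $d\ge3$.} Here $p_*=\alpha$. Let $k_n$ be the kernel of $e^{3\cdot4^n\Delta}$, so that
\begin{equation}\label{ker}
\sum_{n\ge0}2^{(1-\alpha)n}k_n(z)\le C|z|^{1-d-\alpha}.
\end{equation}
By \eqref{Lind}, $\Ee|b^{(n)}|\le C2^{(1-\alpha)n}$. Hence, with absolute convergence in $L^1(\Pp)$,
\[
b_j(x)=\int\sum_{n\ge0}\big(b_j^{(n)}(x)-b_j^{(n)}(y)\big)k_n(x-y)\,dy .
\]
Fix a rational $\eta>0$. Split each $b_j^{(n)}$ into its truncation at the levels $\pm\eta2^{(1-\alpha)n}$ and a remainder. This splits the integrand into antisymmetric stationary kernels $F'+F''$. With $U_n=(Y_n-\eta)_+$,
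\[
|F'(x,y)|\le C\eta|x-y|^{1-d-\alpha},\qquad|F''(x,y)|\le\sum_n(U_n(x)+U_n(y))2^{(1-\alpha)n}k_n(x-y).
\]

Put $\Phi''=F''/J$. By H\"older's inequality, \eqref{ker} and $\mu\ge\theta_0$,
\[
(|\Phi''|^\alpha J)(0,z)\le C\sum_n(U_n(0)+U_n(z))^\alpha(2^{-n}|z|)^{\alpha-1}k_n(z).
\]
So $\Ee\int(|\Phi''|^\alpha J)(0,z)dz<\infty$ by \eqref{Lind}. We now argue as in the Marcinkiewicz--Zygmund law of large numbers. Split $\Phi''$ at the level $r$, and use (a) below that level and a first moment bound above it:
\[
\bP\Big(\sup_{t\le r^\alpha}\Big|\int_0^tV_{\Phi''}(X_s)ds\Big|>\zeta r\Big)\le C_\zeta\, r^\alpha\,\Ee\int\min\Big\{\frac{|\Phi''(0,z)|^2}{r^2},\frac{|\Phi''(0,z)|}r\Big\}J(0,z)\,dz .
\]
The sum of the right side over $r=2^n$ is at most $C_\zeta\Ee\int|\Phi''|^\alpha J$. By the Borel--Cantelli lemma, $\int_0^tV_{\Phi''}(X_s)ds=o(t^{1/\alpha})$ almost surely. So $F''$ contributes nothing after rescaling.

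The contribution of $F'$ to $b_j^\e(x)$ is $\int F'_\e(x,y)dy$, where $F'_\e=\e^{1-\alpha-d}F'(\cdot/\e,\cdot/\e)$. This kernel is bounded for each $\e$, and it obeys the same estimate as $F'$. Let $\Phi=\1_{B_{2L}\times B_{2L}}F'_\e/J^\e$. Since $\alpha>1$, the contribution equals $V_\Phi+O(\eta)$ on $B_L$. Since $\alpha<2$, we have $\Gamma_\Phi\le C_L\eta^2\1_{B_{2L}}$. Apply \eqref{key} with $a=C_L\eta$, and let $\eta\to0$.

{\bf Step 5: the drift for $\alpha>1$ and $d=2$.} Let $V=b^\e\cdot\nabla g_\e$ and $\gamma=(\alpha-1)/(2\alpha)$. On the line, the Gagliardo--Nirenberg inequality gives
\[
\|\varphi^2\|_*\le C\|\varphi\|_\infty\|\varphi\|_{H^{\alpha/2}}\le C\|\varphi\|_{H^{\alpha/2}}^{2-2\gamma}\|\varphi\|_2^{2\gamma}.
\]
By Lemma \ref{test}(iii) and H\"older's inequality, it follows that for $\varphi\in C_c^\infty(\R^2)$ and $\lambda\ge1$,
\[
\Big|\int V\varphi^2\Big|\le C\eta_\e\|\varphi\|_{H^{\alpha/2}}^{2-2\gamma}\|\varphi\|_2^{2\gamma}\le C_1\eta_\e\lambda^{-\gamma}\big(\EE_*(\varphi,\varphi)+\lambda\|\varphi\|_2^2\big).
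\]
Let $[s,t]\subset[0,1]$ be a dyadic interval of length $2^{-k}$ with $s>0$. Apply (d) with $\lambda=2^k$ to $\pm\lambda^\gamma V/(C_1\eta_\e)$. This gives
\[
P^\w\Big(\Big|\int_s^tV(X^\e_u)du\Big|>C_1\eta_\e2^{-\gamma k}(\Lambda+3k),\ X_t^\e\in B_L\Big)\le C_L2^ke^{-\Lambda-3k}.
\]
The sum over all such intervals is at most $C_Le^{-\Lambda}$. Up to a countable set, every $[0,t]\subset[0,1]$ is a disjoint union of such intervals, with at most two of each length. So, with probability at least $1-C_Le^{-\Lambda}$, we have $|\int_0^tV(X_u^\e)du|\le C\eta_\e\Lambda$ for all $t<T_L$, $t\le1$. Since $\eta_\e\to0$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{T3}}

In this section $\e=2^{-n}$ and $\lambda=1$. We begin with an observation for $\alpha>1$ and $\Ee\mu^2<\infty$. Let $h\in C_c^\infty$ and $f=h-\bar\LL h$. The conclusion of either theorem implies that, almost surely, some admissible solutions $u^\e$ converge to $h$ in $L^2_{loc}$.

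For Theorem \ref{T1} this is immediate. For Theorem \ref{T2} take
\[
u^\e(x)=\int_0^\infty e^{-t}E^{\tau_{x/\e}\w}f(x+X_t^\e)\,dt,
\]
which is admissible by \eqref{Mazur} and Proposition \ref{P1}. Since $f$ is bounded and Lipschitz, $|u^\e(x)-h(x)|\le\zeta_\e(\tau_{x/\e}\w)$ for uniformly bounded random variables $\zeta_\e$ that tend to $0$ almost surely. Apply \eqref{erg} to $\sup_{\e<\e_0}\zeta_\e$, and let $\e_0\to0$.

Because $\Ee\mu^2<\infty$, the choice $g_\e=g$ satisfies (i) and (ii) of Lemma \ref{test}. So \eqref{sym}, \eqref{weak} and the derivation of \eqref{strong} give, almost surely,
\begin{equation}\label{nec}
u^\e\to h\ \text{ in }H^{\alpha/2},\qquad\int u^\e\,b^\e\cdot\nabla g\to0\quad\text{for all }g\in C_c^\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
We may assume $b\ne0$. By ergodicity, $\sigma(\{0\})=0$.

{\bf Step 1.} Set $s_0^2=\sigma(\R^d)$, $v_0^2=\sigma(|\xi|>1/2)$ and
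\[
v_n^2=4^{(\alpha-1)n}\sigma(2^{-n-1}<|\xi|\le2^{-n})\quad(n\ge1),\qquad
N_n^2=4^{(\alpha-1)n}\int(1+2^n|\xi|)^{-\alpha}\sigma(d\xi).
\]
With $2\kappa=\min\{2\alpha-2,2-\alpha\}$, a decomposition into annuli gives
\begin{equation}\label{comp}
v_n\le s_n\le CN_n,\qquad N_n^2\le C\max_{m\le n}2^{-\kappa(n-m)}s_m^2,\qquad N_n^2\le C\bar v_n^2,
\end{equation}
where $\bar v_n^2=\sup_m2^{-\kappa|n-m|}v_m^2$. Let $\mathcal P=\{m:\bar v_m=v_m\}$. If $(v_n)$ is bounded, the supremum defining $\bar v_n$ is attained at a point of $\mathcal P$. In that case
\begin{equation}\label{peak}
\sum_ne^{-\eta/\bar v_n^2}\le\sum_{m\in\mathcal P}\sum_{i\in\Z}\exp(-\eta2^{\kappa|i|}/v_m^2)\le C_\eta\sum_{m\in\mathcal P}e^{-\eta/v_m^2}.
\end{equation}
We also use that a centred Gaussian element $\Xi$ of a Hilbert space satisfies
\begin{equation}\label{tail}
\Pp(\|\Xi\|>t)\le2\exp\big(-t^2/(4\,\Ee\|\Xi\|^2)\big).
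\end{equation}

If \eqref{Gauss} holds, then \eqref{comp} and \eqref{peak} give $\sum_ne^{-\eta/N_n^2}<\infty$ for all $\eta>0$. For $r\in[2^n,2^{n+1}]$, the Gaussian vector $r^{\alpha-1}e^{r^2\Delta}b$ has second moment at most $CN_n^2$. So \eqref{tail} gives Assumption \ref{B}, and with it both conclusions. It remains to derive \eqref{Gauss} from \eqref{nec}.

{\bf Step 2.} For a Schwartz function $g$ put $\Xi_n(g)=\int b^\e g$, and for $\chi\in C_c^\infty$ put $M_n(\chi)=\|\chi b^\e\|_{H^{-\alpha/2}}$. The spectral representation, with Peetre's inequality for the second formula, gives
\begin{equation}\label{var}
\Ee|\Xi_n(g)|^2=4^{(\alpha-1)n}\int|\hat g(2^n\xi)|^2\sigma(d\xi),\qquad\Ee M_n(\chi)^2\le C_\chi N_n^2 .
\end{equation}
Let $g\in C_c^\infty$, and choose $\chi=1$ and $h=x_j$ near its support. Since $\dv b=0$,
\[
\int b_j^\e g=-\int h\,b^\e\cdot\nabla g=\int(u^\e-h)\,b^\e\cdot\nabla g-\int u^\e\, b^\e\cdot\nabla g .
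\]
So \eqref{nec} implies
\begin{equation}\label{ratio}
\frac{|\Xi_n(g)|}{1+M_n(\chi)}\to0\qquad\text{almost surely.}
\end{equation}

We deduce that $s_n\to0$. Otherwise $s_{n'}\ge c>0$ for infinitely many $n'$. Maximizing $2^{\kappa n}s_n^2$ over $n\le n'$ then gives infinitely many $n$ with $s_n\ge c$ and, by \eqref{comp}, $N_n\le Cs_n$. Along these $n$, \eqref{var} and \eqref{ratio} show that $\Xi_n(g)/s_n\to0$ in probability. But if $|\hat g|\ge1$ on the unit ball, these Gaussian vectors have second moment at least $1$, a contradiction.

{\bf Step 3.} Suppose that \eqref{Gauss} fails. By \eqref{comp} and \eqref{peak} there is $\eta>0$ such that $\pi_n=e^{-\eta/v_n^2}$ is not summable over $\mathcal P$. Since $\pi_n\to0$, we can choose $S\subset\mathcal P\setminus\{0\}$, inside one residue class modulo $3$, with
\[
\sum_{n\in S}\pi_n=\infty,\qquad\sum_{n\in S}\pi_n^2<\infty .
\]
To do so, take successive finite blocks with sums in $[1,2]$ and with $\pi_n\le2^{-i}$ on the $i$-th block. On $S$ we have $N_n\le Cv_n$. By \eqref{tail}, \eqref{var} and the Borel--Cantelli lemma, $M_n(\chi)$ is a.s. bounded on $S$. So \eqref{ratio} gives $\Xi_n(g)\to0$ a.s. along $S$, for each $g\in C_c^\infty$.

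This extends to every Schwartz function $\psi$. Indeed, choose $g\in C_c^\infty$ with $|\hat g-\hat\psi|\le\delta(1+|\xi|)^{-\alpha/2}$. The same estimates give $\limsup_{n\in S}|\Xi_n(\psi-g)|\le C\delta\sqrt\eta$ almost surely, and $\delta$ is arbitrary.

Now let $\hat\psi$ be real and even, equal to $1$ on $\{1/2\le|\xi|\le1\}$, and supported in $\{1/4<|\xi|<2\}$. The Gaussian vectors $\Xi_n(\psi)$, $n\in S$, have disjoint spectral supports, so they are independent. Each has a component of variance at least $v_n^2/d$, so $\Pp(|\Xi_n(\psi)|>\sqrt{\eta/d})\ge c\pi_n$. By the second Borel--Cantelli lemma, $\Xi_n(\psi)$ does not tend to $0$ along $S$. This contradiction proves \eqref{Gauss}.
\end{proof}

In both examples below we write $x=(s,y)\in\R\times\R^{d-1}$ and $y_k=k+\vartheta$ for $k\in\Z^{d-1}$, where $\vartheta$ is uniform on $[0,1)^{d-1}$. Fields built from i.i.d. marks at the points $y_k$, independent of $\vartheta$, are stationary and ergodic.

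\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Let $\psi=\partial_{y_1}\psi_0$ with $0\ne\psi_0\in C_c^\infty(\{|y|<1/4\})$. Let $\xi_k$ be i.i.d. with $\Pp(\xi_k>t)=t^{-p_*}$ for $t\ge1$. Take the shear flow
\[
b(s,y)=e_1\sum_k\xi_k\psi(y-y_k).
\]
It has the stream matrix with entries $H_{12}=-H_{21}=\sum_k\xi_k\psi_0(y-y_k)$ and all others zero. Both $b$ and $H$ lie in $L^p(\Pp)$ for all $p<p_*$, so Remark \ref{rem}(1) applies.

Suppose that \eqref{nec} holds for $h=\chi'(s)h_0(y)$, where $\chi,h_0\in C_c^\infty$, $\int(\chi')^2=1$, and $h_0=1$ on $[-2,2]^{d-1}$. Then $U_\e(y)=\int u^\e(s,y)\chi'(s)ds$ tends to $h_0$ in $H^{\alpha/2}(\R^{d-1})$. Since $\mu\equiv1$, testing \eqref{weak} with $\chi(s)w(y)$ gives, uniformly in $w\in C_c^\infty$,
\begin{equation}\label{shear}
\Big|\int b_1^\e\,w\,U_\e\,dy\Big|\le C\|u^\e-h\|_{H^{\alpha/2}}\|w\|_{H^{\alpha/2}}=o(1)\|w\|_{H^{\alpha/2}} .
\end{equation}
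We claim that for small $\e$, with probability at least $c>0$, there is $w$ supported in $[-2,2]^{d-1}$ such that $\nu=b_1^\e w$ satisfies
\[
\|w\|_{H^{\alpha/2}}\le C,\qquad\int\nu\ge c,\qquad\|\nu\|_{H^{-\alpha/2}}\le C .
\]
With positive probability this then happens for infinitely many $\e$. For those $\e$ we have $\int\nu U_\e\ge c-o(1)$, which contradicts \eqref{shear}.

To prove the claim, write $\psi_k(y)=\psi(y/\e-y_k)$. If $d=2$, then with probability at least $c$ some $k$ with $|k|\le1/\e$ has $\xi_k\in[\e^{-1/p_*},2\e^{-1/p_*}]$. Take $w=\e^{(\alpha-1)/2}\psi_k$. Then $\|w\|_{H^{\alpha/2}}\le C$, $\nu\ge0$ and $\int\nu\asymp\e^{(3-\alpha)/2}\xi_k\asymp1$. Since $L^1(\R)\subset H^{-\alpha/2}(\R)$, the claim follows.

If $d\ge3$, let $S=\{k:|k|\le1/\e,\ 1\le\e\xi_k\le2\}$ and $w=\sum_{k\in S}\psi_k$. With probability tending to $1$ we have $|S|\asymp\e^{\alpha-(d-1)}$. Then $\int\nu\asymp1$, and interpolation between $L^2$ and $H^1$ gives $\|w\|^2_{H^{\alpha/2}}\le C|S|\e^{d-1-\alpha}\le C$. Moreover $\nu\ge0$ and $\Ee[\nu(y)\nu(y')]\le C+C\e^{-\alpha}\1_{\{|y-y'|\le\e\}}$. As $\alpha<d-1$,
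\[
\Ee\|\nu\|_{H^{-\alpha/2}}^2\le C\iint\Ee[\nu(y)\nu(y')]\,|y-y'|^{\alpha-(d-1)}dy\,dy'\le C .
\]
Markov's inequality completes the proof of the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(iii)]
Choose $\gamma$ with $(d-1)/q_*<\gamma<(d-1)/q_0$, so that $\kappa=2\gamma-(d+1-\alpha)>0$. Let $r_k\in(0,1/2]$ be i.i.d. with $\Pp(r_k\le r)=\log2/\log(1/r)$. Define
\[
\mu(s,y)=\max\{r_k,|y-y_k|_\infty\}^{-\gamma}\quad\text{on the tube }T_k=\{(s,y):|y-y_k|_\infty\le1/2\}.
\]
Then $\mu\ge1$ is locally bounded and $\Ee\mu^{q_0}<\infty$. We show that a.s. every $L^2_{loc}$ limit point of $u^\e$ is zero, whatever $f$ is.

Let $R=1/\e$ and $U=u^\e(\cdot/R)$. By \eqref{adm}, the energy of $U$ for the kernel $J$ is at most $CR^{d-\alpha}$. Let $E_k$ be the part of this energy that comes from $T_k\times T_k$. Let $m_\rho(s)$ be the mean of $U$ over the cube of side $2\rho$ centred at $(s,y_k)$. For $r_k\le\rho\le1/2$ we have $\mu\ge\rho^{-\gamma}$ on these cubes. So Jensen's inequality gives, for $|t|\le\rho$,
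\[
\|m_\rho-m_{\rho/2}\|_{L^2(\R)}^2+\|m_\rho(\cdot+t)-m_\rho\|_{L^2(\R)}^2\le C\rho^{2\gamma+\alpha+1-d}E_k=C\rho^{2+\kappa}E_k .
\]
Similarly $\|U-m_{1/2}\|^2_{L^2(T_k)}\le CE_k$. Descend through dyadic $\rho$ to $\rho\asymp r_k$, translate by $R$ in $R/\rho$ steps, and ascend again. For $w=U(\cdot+Re_1)-U$ this yields
\[
\|w\|_{L^2(T_k)}^2\le C(1+R^2r_k^\kappa)E_k .
\]

Call $k$ good if $R^2r_k^\kappa\le1$, an event of probability at least $c/\log R$. By the Borel--Cantelli lemma, a.s. for all large $R$ every $k$ with $|k|\le R^2$ lies within distance $\ell=\log^3R$ of a good index. Since $\mu\ge1$, we also have $\|w(\cdot+z)-w\|_2^2\le C|z|^\alpha R^{d-\alpha}$. Summing over $z\in\{0\}\times\Z^{d-1}$ with $|z|\le\ell$ gives
\[
\sum_{|k|\le R^2}\|w\|^2_{L^2(T_k)}\le2\sum_z\Big(\|w(\cdot+z)-w\|_2^2+\sum_{k\text{ good}}\|w\|^2_{L^2(T_k)}\Big)\le C\ell^{d-1+\alpha}R^{d-\alpha}=o(R^d).
\]
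Thus $u^\e(\cdot+e_1)-u^\e\to0$ in $L^2_{loc}$. Every limit point of $u^\e$ is therefore periodic in $x_1$ and square integrable, so it is zero. But $\bar u\ne0$ when $f\ne0$.
\end{proof}

\end{document}
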